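\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\va}{\mathbf a}
\newcommand{\vx}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Four squares with an arbitrary linear restriction]
{Lagrange's four-square theorem with an arbitrary linear restriction}
\author{Claude}
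\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E25; Secondary 11D85, 11E20, 11R52}

\begin{abstract}
Z.-W. Sun found several linear forms $L$ such that every natural number is
$x^2+y^2+z^2+w^2$ with $L(x,y,z,w)$ a square, or a cube. We treat all linear
forms and all exponents. If $L$ has a positive coefficient, then every $n$ whose
odd part $n_1$ exceeds an effective bound is a sum of four squares of positive
integers with $L$ an $m$-th power, unless there is a $2$-adic obstruction. For
primitive $L$ and $m=2,3$ there is none. We also determine how large the
coefficients may be. For each $N\le n_1^{3-\ve}$, almost all primitive forms
whose coefficient vector has norm $N$ take a square value at some integral
representation of $n$, while for $N\ge n_1^{3+\ve}$ almost none do. For $m$-th
powers the critical exponent is $(m+1)/(m-1)$.
\end{abstract}
\maketitle

\section{Introduction}

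Put $\N=\{0,1,2,\ldots\}$ and $\Z^+=\N\setminus\{0\}$. For $n,N\in\Z^+$ we
denote their odd parts by $n_1,N_1$. Lagrange's theorem says that the set
\[
S(n)=\{\vx=(x,y,z,w)\in\Z^4:\ x^2+y^2+z^2+w^2=n\}
\]
is never empty. Z.-W. Sun \cite[Theorems 1.1--1.3]{S17} showed that the system
\begin{equation}\label{sys}
x^2+y^2+z^2+w^2=n,\qquad L(x,y,z,w)=dt^m
\end{equation}
has an integral solution for every $n$ when $m\in\{2,3\}$, $d$ takes certain
small values, and $L$ is one of a few forms such as $x+2y$, $x+y+z$ and
$x+y+2z$. He called $L$ \emph{suitable} if, for $d=1$ and $m=2$, there is always
a solution in $\N$.

Further individual forms were handled in \cite{SS,S19,WSu,SW,SZ}, and the
suitability of $x+3y+5z$ was established in \cite{MT,MRT}. Wu and She \cite{WSh}
treated an infinite family. For $d=1$ and $m=2$ they solved \eqref{sys} in $\N$
for all large $n$ of bounded $2$-adic order, when $L=ax+by$ with coprime
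$a,b\in\Z^+$ and $(\Z/(a^2+b^2)\Z)^\times$ cyclic. A preprint of He \cite{H}
states that for large $n$ the two particular forms $x$ and $x+24y$ can be made
squares simultaneously.

Our first theorem covers every linear form that can take a positive value on $\N^4$.

\begin{theorem}\label{T1}
Let $d\ge1$ and $m\ge2$ be integers, and let $L$ be a linear form with integer
coefficients, at least one of them positive.

{\rm (i)} There is an effectively computable $C=C(L,d,m)$ with the following
property. If $n_1>C$ and \eqref{sys} is solvable in the ring $\Z_2$ of $2$-adic
integers, then \eqref{sys} has a solution with $x,y,z,w,t\in\Z^+$.

{\rm (ii)} Let $d=1$. For $m=2$, the system is solvable in $\Z_2$ for every $n$,
unless the four coefficients of $L$ have one and the same odd $2$-adic order.
For $m=3$, it is solvable in $\Z_2$ for every $n$ if $L$ has an odd coefficient.
For $m\ge4$, it is unsolvable in $\Z_2$ for all $n$ in some arithmetic progression.
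\end{theorem}

\begin{remark}
A solution for $n$ gives one for $4^mn$. So, for each linear form conjectured to
be suitable in \cite[Conjectures 4.1, 4.3, 4.4 and 4.12]{S17}, Theorem \ref{T1}
reduces suitability to an effectively bounded computation. The size condition
has to be placed on $n_1$, since $|S(2\cdot4^k)|=24$ for all $k$.
\end{remark}

For a fixed form, a statement like Theorem \ref{T1}(i) is to be expected from the
work of Duke and Schulze-Pillot \cite{DS}. Our main result lets the form grow with
$n$, up to the optimal exponent. Let $S^*(N)$ be the set of primitive vectors in
$S(N)$; it is nonempty exactly when $8\nmid N$. We will see in Lemma \ref{two}
that, for $\va\in S^*(N)$, the equations $\vx\cdot\vx=n$ and $\va\cdot\vx=s$ have
a solution in $\Z_2^4$ if and only if
\begin{equation}\label{loc}
Nn-s^2\text{ is a sum of three squares in }\Z_2,\quad\text{and}\quad
s\equiv n\ (\mathrm{mod}\ 2)\text{ if }4\mid N.
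\end{equation}
In particular, $2$-adic solvability depends on $\va$ only through $N$.

\begin{theorem}\label{T2}
Fix integers $d\ge1$ and $m\ge2$ and a real $\ve>0$, and put
$\theta=(m+1)/(m-1)$. There are effectively computable $c,C>0$ such that the
following holds whenever $n_1>C$ and $8\nmid N$. In \eqref{sys} take
$L(\vx)=\va\cdot\vx$ with $\va\in S^*(N)$.

{\rm (i)} Suppose that $N\le n_1^{\theta-\ve}$ and that \eqref{sys} is solvable
in $\Z_2$. Put
\[
\eta=\exp\left(-c\,\frac{\log n_1}{\log\log n_1}\right).
\]
Then all but at most $\eta|S^*(N)|$ vectors $\va\in S^*(N)$ have this property:
for every unit vector $\xi\in\R^4$ with $\va\cdot\xi\ge0$, there are
$\vx\in S(n)$ and $t\in\Z^+$ with
\[
\va\cdot\vx=dt^m\qquad\text{and}\qquad|\vx/\sqrt n-\xi|<\eta .
\]
If such an $\va$ has a coordinate at least $2\eta\sqrt N$, then \eqref{sys} is
solvable in $\Z^+$.

{\rm (ii)} If $N\ge n_1^{\theta+\ve}$, then \eqref{sys} has an integral solution
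for at most $N^{-c}|S^*(N)|$ vectors $\va\in S^*(N)$.

{\rm (iii)} If no Dirichlet $L$-function has a zero with real part greater than
$7/8$, then {\rm (i)} holds with $\eta=n_1^{-c}$.
\end{theorem}

\begin{remark}
There is no averaging over $n$ or $N$. The critical exponent is $3$ for squares
and $2$ for cubes. The hypothesis of (iii) is proved in the recent preprint
\cite{O}. We display it so that it is clear that nothing else here depends on
that work.
\end{remark}

\begin{corollary}\label{C1}
If the coefficient vector of $L$ lies in $S^*(N)$, then Theorem \ref{T1}{\rm (i)}
holds with $C=(3N)^{K\log\log 3N}$, where $K=K(d,m)$ is effectively computable.
With the zero-free half-plane of \cite{O}, it holds with $C=(3N)^K$.
\end{corollary}

\begin{remark}\label{ex}
The bound $C$ cannot be $o(N^2)$. Take $L=x-k(y+z+w)$, so that $N=3k^2+1$, and
let $n=r^2+r+1\le k^4$. If $\vx\in S(n)\cap\N^4$ and $L(\vx)\ge0$, then
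$n-x^2\le x^2/k^2\le\sqrt n$. But $x\le r$ gives $n-x^2\ge r+1>\sqrt n$.
This also shows that exceptional vectors do occur in Theorem \ref{T2}(i).
\end{remark}

The powers may be replaced by an essentially arbitrary set of the right size.

\begin{theorem}\label{T3}
Fix $d\in\Z^+$ and $\ve>0$. There are effectively computable $c,C>0$ with the
following property. Let $8\nmid N$, $M=Nn>C$ and $\eta=\exp(-c\log M/\log\log M)$.
Let $A$ be a set of integers $s$ satisfying \eqref{loc}, such that
$\gcd(s,M)\mid d$ and $M-s^2$ is positive with odd part at least $\eta M$. If
\[
|A|\ge M^{\ve}\max\{1,\sqrt{N/n}\},
\]
then for all but at most $\eta|S^*(N)|$ vectors $\va\in S^*(N)$ there is
$\vx\in S(n)$ with $\va\cdot\vx\in A$.
\end{theorem}

\begin{remark}
By \eqref{upper} below, a single value $s$ serves at most $M^{1/2+o(1)}$ vectors
$\va$. Hence the factor $\sqrt{N/n}$ is necessary, and no argument using one
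value of $t$ can go beyond $N=n^{1+o(1)}$ in Theorem \ref{T2}.

Our proofs use Linnik's ergodic method \cite{Li} in the expander form given by
Ellenberg, Michel and Venkatesh \cite{EMV}. They obtained optimal ``almost all''
results for one discriminant in which a fixed prime splits. We run the method on
all the discriminants $s^2-M$ together, and count coincidences between points of
different discriminants. Averaging over many split primes appears in Venkatesh
\cite{V}, and averaging over the numbers $n-t^{2m}$ for a fixed ternary form
appears in Golubeva \cite{Go}. The quaternionic reading of \eqref{sys} is the one
used in \cite{MT}.
\end{remark}

Section 2 collects the lemmas. Theorem \ref{T3} is proved in Section 3, and
Theorems \ref{T1} and \ref{T2} in Section 4. Section 5 records what remains open.

\section{Some lemmas}

All implied constants, including those hidden in $o(1)$ and in the word
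``large'', are effectively computable and depend at most on $d,m,\ve$. The same
applies to the exponent $B$, which may change from line to line. We write $\tau$
for the divisor function and put $\psi(R)=R\prod_{p\mid R}(1+1/p)$.

Let $\HH$ be the algebra of rational Hamilton quaternions and $\OO$ its Hurwitz
order. We identify $\Z^4$ with the Lipschitz order $\LL\subset\OO$, and $\Z^3$
with the pure quaternions in $\LL$. Thus $\va\cdot\vx$ is the real part of
$\va\bar\vx$. A subscript $p$ denotes completion. For each odd prime $p$ fix an
isomorphism $\LL_p\cong M_2(\Z_p)$; it turns the norm into the determinant and
twice the real part into the trace.

For odd $R$, let $\PP(R)$ be the set of lines (free direct summands of rank one)
in $(\Z/R\Z)^2$, so that $|\PP(R)|=\psi(R)$. Call $\gamma\in\LL$
\emph{odd-primitive} if no odd prime divides it. If moreover $R$ divides its norm,
then the image of $\gamma$ on $(\Z/R\Z)^2$ is a line $\ell_R(\gamma)$, by the
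Smith normal form. For $\va\in S^*(N)$ and odd $p$, the lattice $\va\Z_p^2$ is the
preimage of the $p$-part of $\ell_{N_1}(\va)$. Hence, for $\gamma\in\LL$,
\begin{equation}\label{div}
\va^{-1}\gamma\in\LL_p\text{ for all odd }p
\iff \gamma(\Z/N_1\Z)^2\subseteq\ell_{N_1}(\va).
\end{equation}
If $\va,\va'\in S^*(N)$ have the same line, then $\va^{-1}\va'$ is therefore one
of the $24$ units of $\OO$, and one of the $8$ units of $\LL$ when $N$ is odd.
By Jacobi's formula, $|S^*(N)|$ is $8$, $24$ or $16$ times $\psi(N_1)$ according as
$\ord_2N$ is $0$, $1$ or $2$. In particular, for odd $R$ the map $\ell_R$ induces
a bijection $S^*(R)/\LL^\times\to\PP(R)$.

\begin{lemma}\label{two}
{\rm (i)} As $\va$ runs over $S^*(N)$, there are at most three sets
$J=\va\LL_2$. Each is stable under conjugation by the elements of $\LL$ of odd norm.

{\rm (ii)} Let $s+v\in\LL_2$ have real part $s$ and norm $Nn$, with
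$s\equiv n\pmod 2$ if $4\mid N$. Then $s+v'\in J$ for one of the six vectors $v'$
obtained from $\pm v$ by a cyclic permutation of coordinates.

{\rm (iii)} For $\va\in S^*(N)$ and $s\in\Z_2$, there is $\vx\in\Z_2^4$ of norm
$n$ with $\va\cdot\vx=s$ if and only if \eqref{loc} holds.
\end{lemma}

\begin{proof}
The ring $\OO_2$ consists of all elements of integral norm in the division algebra
$\HH_2$. If $\mathfrak P$ is its maximal ideal, then
$\OO_2/\mathfrak P\cong\mathbb F_4$ and $\LL_2=\Z_2+\mathfrak P$. So
$[\OO_2^\times:\LL_2^\times]=3$ and $\va\LL_2=\LL_2\va$, which gives (i).

For (ii), put $\gamma=s+v'$. Then $\va^{-1}\gamma\in\OO_2$ has norm $n$, and it
lies in $\LL_2$ if $n$ is even. In any case it lies in $\LL_2$ when its real part
$\va\cdot\gamma/N$ is in $\Z_2$, which settles odd $N$. Now let $n$ be odd and $N$
even. If $2\,\|\,N$, then $\va$ and $\gamma$ each have exactly two odd
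coordinates. A cyclic permutation of $v$ makes the two pairs of positions equal or
complementary, and then $\va\cdot\gamma$ is even. If $4\mid N$, all coordinates of
$\va$ and $\gamma$ are odd. The numbers $\va\cdot(s+v)$ and $\va\cdot(s-v)$ are
even and their sum is $2$ modulo $4$, so one of them is divisible by $4$.

In (iii), sufficiency follows from (ii) on taking $\bar\vx=\va^{-1}(s+v')$. For
necessity, consider the pure part of $\va\bar\vx$, and note that all coordinates
of $\va$ are odd when $4\mid N$.
\end{proof}

Let $\Sph$ be the sphere of real pure unit quaternions. A cap of Euclidean radius
$\eta\le2$ has normalized area $\eta^2/4$. Put $\Omega=\PP(N_1)\times\Sph$, and let
$\mu$ denote the uniform probability measure on $\Omega$, or on its product with a
finite set. Any $\rho\in\LL\setminus\{0\}$ of norm prime to $N_1$ acts on $\Omega$ by
$\rho(\ell,u)=(\rho\ell,\rho u\rho^{-1})$. This action preserves $\mu$, and
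$\bar\rho$ acts as the inverse of $\rho$. For squarefree $b$ prime to $2N_1$, set
\[
T_bF(\omega)=\frac1{|S(b)|}\sum_{\rho\in S(b)}F(\rho\omega).
\]
Unique factorization of quaternions up to units gives $T_b=\prod_{p\mid b}T_p$
for $b>1$.

\begin{lemma}\label{ram}
If $p\nmid2N_1$ is prime and $F\in L^2(\Omega)$ has mean zero, then
$\|T_pF\|\le\dfrac{2\sqrt p}{p+1}\|F\|$.
\end{lemma}

\begin{remark}
This is the Ramanujan bound, used as in \cite{LPS,EMV}; we recall the deduction.
Let $K\subseteq\widehat\LL^\times$ be the stabilizer of a line modulo $N_1$. Since
$\OO$ has class number one and $\OO_2^\times=\OO^\times\LL_2^\times$, we have
\[
\HH^\times\backslash\HH_{\mathbb A}^\times/\R^\times K
=\LL^\times\backslash\bigl(\PP(N_1)\times\mathrm{SO}(3)\bigr).
\]
The operator $T_p$ factors through the projection on $\LL^\times$-invariant
functions, where it is the normalized Hecke operator. The norm maps $K$ onto
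$\widehat\Z^\times$, so the only one-dimensional automorphic representation that
occurs is the trivial one. By Jacquet--Langlands \cite{JL}, all others come from
holomorphic cusp forms of weight at least $2$ and level prime to $p$, and
Deligne's bound \cite{D} applies.
\end{remark}

\begin{lemma}\label{hit}
Let $U\subseteq\Omega$ be an $\LL^\times$-invariant set with $\mu(U)>0$.

{\rm (a)} Let $q$ be a product of $k$ distinct primes $p\ge17$ not dividing $N_1$.
For $\lambda\in\PP(q)$ and $e\mid q$, choose $\rho_{e,\lambda}\in S(e)$ whose line
is $\lambda$ modulo $e$. Then
\[
\mu\{(\omega,\lambda)\in\Omega\times\PP(q):\
\rho_{e,\lambda}^{-1}\omega\notin U\text{ for all }e\mid q\}\le(3/4)^k/\mu(U).
\]

{\rm (b)} Let $h$ be a power of a prime $p\ge17$ not dividing $N_1$. Then
\[
\mu\{\omega\in\Omega:\ \rho\omega\notin U\text{ for all }\rho\in S(h)\}
\le h^{-1/2}/\mu(U).
\]
\end{lemma}

\begin{proof}
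Put $F=1_U-\mu(U)$, so that $\|F\|^2\le\mu(U)$.

(a) The function $F_e(\omega,\lambda)=F(\rho_{e,\lambda}^{-1}\omega)$ does not
depend on the choice of $\rho_{e,\lambda}$. For $e,e'\mid q$ write $e=gb$ and
$e'=gb'$ with $g=\gcd(e,e')$. Choose $\rho\in S(g)$, $\beta\in S(b)$ and
$\beta'\in S(b')$ independently and uniformly. The line with components
$\ell_g(\rho)$, $\rho\ell_b(\beta)$, $\rho\ell_{b'}(\beta')$ is then uniform in
$\PP(gbb')$, and for it we may take $\rho_{e,\lambda}=\rho\beta$ and
$\rho_{e',\lambda}=\rho\beta'$. Replacing $\omega$ by $\rho\omega$ and using
Lemma \ref{ram}, we get
\[
\langle F_e,F_{e'}\rangle=\langle T_bF,T_{b'}F\rangle
\le\mu(U)\prod_{p\mid bb'}\frac12 .
\]
Hence $\|2^{-k}\sum_{e\mid q}F_e\|^2\le(3/4)^k\mu(U)$. On the set in question this
average equals $-\mu(U)$, and (a) follows.

(b) If $h=p^j$, then $\|T_p^jF\|^2\le(4/p)^j\mu(U)\le h^{-1/2}\mu(U)$, while
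$T_p^jF=-\mu(U)$ on the set in question.
\end{proof}

\begin{lemma}\label{pairs}
Let $R$ be odd, and let $D,D'>0$ and $b,\sigma,\sigma'$ be integers with
$\Delta=DD'-b^2>0$ and $\sigma^2+D\equiv\sigma'^2+D'\equiv0\pmod R$. Consider the
pairs of odd-primitive $v,v'\in\Z^3$ with
\[
|v|^2=D,\quad |v'|^2=D',\quad v\cdot v'=b,\quad
\ell_R(\sigma+v)=\ell_R(\sigma'+v').
\]
There are none unless $b\equiv-\sigma\sigma'\pmod R$. In that case $R\mid\Delta$,
and there are at most $24\,\tau(R_0)\,\tau(\Delta/R)\,f$ pairs. Here $R_0$ is the
largest divisor of $R$ composed of primes dividing $D$, and $f$ is the largest odd
integer with $f^2\mid\gcd(D,D',b)$.
\end{lemma}

\begin{proof}
Since $(\sigma-v)(\sigma+v)\equiv0\pmod R$, the matrix $v$ acts on
$\ell_R(\sigma+v)$ by $\sigma$; similarly for $v'$. So $v$ and $v'$ are
simultaneously triangular modulo $R$, with diagonals $(\sigma,-\sigma)$ and
$(\sigma',-\sigma')$. The trace of $vv'$ is $-2b$. This gives the congruence for
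$b$, and hence $R\mid\Delta$.

Fix one pair $(v,v')$. The elements $1,v,v',vv'$ form a basis of $\HH$ whose
multiplication table is determined by $D,D',b$. By the Skolem--Noether theorem,
every other pair is $(g^{-1}vg,g^{-1}v'g)$ with $g\in\HH^\times$. For odd $p$,
attach to it the vertex $[g\Z_p^2]$ of the tree of homothety classes of lattices in
$\Q_p^2$. This lattice is stable under $v$ and $v'$. If $g$ and $g'$ give the same
vertex for all odd $p$, then $g^{-1}g'$ normalizes $\OO$, and so induces one of the
$24$ rotations of $\Z^3$. Thus there are at most $24\prod_{p>2}\nu_p$ pairs, where
$\nu_p$ is the number of vertices that occur at $p$.

Fix $p$, and put $\alpha=\ord_pR$ and $\beta=\ord_p\Delta$. Let $\TT_j$ be the set
of vertices stable under $v/p^j$ and $v'/p^j$. It is connected, and the neighbours
in $\TT_j$ of one of its vertices correspond to the common eigenlines modulo $p$
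of these two matrices. If $\TT_j$ contains a path of length $l$, then both matrices
are triangular modulo $p^l$ in a common basis, whence $p^l\mid\Delta/p^{4j}$.

Let $r$ be the last index with $\TT_r\ne\emptyset$; then $p^r\mid f$. At each
vertex of $\TT_r$, one of the two matrices is nonzero modulo $p$. Having trace
zero, it has at most two eigenlines. So $\TT_r$ is a path, of length
$l\le\beta-4r$. For $j<r$, at a vertex of $\TT_j\setminus\TT_{j+1}$ one of the two
matrices is nonzero and nilpotent modulo $p$, so that vertex is a leaf of $\TT_j$.
Hence $\TT_j$ lies within distance one of $\TT_{j+1}$. The tree is
$(p+1)$-regular, so $|\TT_j|\le p|\TT_{j+1}|+2$, and therefore
$|\TT_j|+1\le p(|\TT_{j+1}|+1)$. It follows that
\[
\nu_p\le|\TT_0|\le p^r(l+2)-1\le p^r(\beta+1)\le p^r(\alpha+1)(\beta-\alpha+1).
\]

This suffices unless $\alpha>0$ and $p\nmid D$. In that case $r=0$, and $v$ has
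eigenvectors $e_\pm\in\Q_p^2$ with eigenvalues congruent to $\pm\sigma$ modulo
$p^\alpha$. The $v$-stable vertices are the classes of
$\Lambda_i=\Z_pe_+\oplus p^i\Z_pe_-$ with $i\in\Z$. If $\Lambda_i$ occurs, then the
common line in $\Lambda_i/p^\alpha\Lambda_i$ is spanned by $e_+$. Its preimage
$\Lambda_{i+\alpha}$ is therefore also in $\TT_0$. As $\TT_0$ is a path of length
at most $\beta$, we obtain $\nu_p\le\beta-\alpha+1$. Multiplying over $p$ finishes
the proof.
\end{proof}

\begin{remark}
For $R=1$ this is Linnik's ``basic lemma'' (cf.\ \cite{Li,EMV}), and its
interpretation by trees is standard. It is essential below that the bound contains
$\tau(\Delta/R)$ and not $\tau(\Delta)$.
\end{remark}

\begin{lemma}\label{tau}
Let $K\in\Z^+$, and let $G\in\Z[y]$ have degree at most two and content $g$. Let
$I$ be a set of integers in an interval of length $Y\ge2$, with $0<G(y)\le Y^K$
on $I$. Then
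\[
\sum_{y\in I}\tau(G(y))\ll_K\tau(g)\,Y(\log Y)^{B(K)}.
\]
\end{lemma}

\begin{proof}
We may assume $g=1$. If $G$ had three roots modulo $p^j$ that were distinct modulo
$p^{\lceil j/2\rceil}$, then Lagrange interpolation would give $G\equiv0\pmod p$.
So the number $\varrho(p^j)$ of roots modulo $p^j$ is at most
$2p^{\lfloor j/2\rfloor}$. Landreau's inequality \cite{La} states that
$\tau(k)\ll_K\sum_{e\mid k,\,e\le k^{1/K}}\tau(e)^{B'}$ for some $B'=B'(K)$. Hence
our sum is
\[
\ll_K Y\sum_{e\le Y}\frac{\tau(e)^{B'}\varrho(e)}e
\le Y\prod_{p\le Y}\Bigl(1+2\sum_{j\ge1}\frac{(j+1)^{B'}}{p^{\lceil j/2\rceil}}\Bigr)
\ll_KY(\log Y)^{B(K)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{class}
Let $M\ge3$ be an integer.

{\rm (i)} There is an imaginary quadratic field $F_M$ with the following property.
If $D\le M$ is a positive sum of three squares with odd part $D_1$, and
$\Q(\sqrt{-D})\ne F_M$, then there are $\gg\sqrt{D_1}\,(\log M)^{-2}$
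odd-primitive $v\in\Z^3$ of norm $D$.

{\rm (ii)} A given imaginary quadratic field equals $\Q(\sqrt{s^2-M})$ for at most
$6\tau(M)$ integers $s$.
\end{lemma}

\begin{proof}
(i) Write $D=4^iD_0$ with $4\nmid D_0$. The vectors counted are $2^i$ times the
primitive vectors of norm $D_0$. By Gauss (cf.\ \cite[Chapter 4]{Gr}), for $D_0>3$
their number is $12h(-4D_0)$ if $D_0\equiv1,2\pmod4$, and $24h(-D_0)$ if
$D_0\equiv3\pmod8$. By the class number formula this is
$\gg\sqrt{D_0}\,L(1,\chi)/\log M$, where $\chi$ is the primitive character of
$\Q(\sqrt{-D})$. The Landau--Page theorem gives $L(1,\chi)\gg1/\log M$,
effectively, for all but at most one primitive quadratic character of conductor at
most $4M$ (see \cite[Theorem 11.4 and Corollary 11.10]{MV}).

(ii) The number $s+\sqrt{s^2-M}$ is an integer of norm $M$ in the field, which has
at most $\tau(M)$ ideals of norm $M$ and at most six units.
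\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $8\nmid N$, the number $M=Nn$ is large, and $\ve,\eta\in(0,1)$.
A set $A\subseteq\Z$ is \emph{$(\ve,\eta)$-admissible} if
\begin{itemize}
\item $|A|\ge M^\ve\max\{1,\sqrt{N/n}\}$;
\item each $s\in A$ satisfies \eqref{loc} and $\gcd(s,M)\mid d$;
\item for each $s\in A$, the number $M-s^2$ is positive with odd part at least
$\eta^3M$.
\end{itemize}
Given $A$ and $u_0\in\Sph$, we say that $s+v\in\LL$ is \emph{on target} if it has
norm $M$, its real part $s$ lies in $A$, and $|v/|v|-u_0|<2\eta$. We say that
$\va\in S^*(N)$ is \emph{good} if $\va\bar\vx$ is on target for some $\vx\in S(n)$.

\begin{lemma}\label{key}
Let $A$ be $(\ve,\eta)$-admissible and put $\delta=\ve/10$. Let $h,q\le M^\delta$
be positive integers prime to $M$ satisfying one of the following conditions.

{\rm (a)} $h=1$, and $q$ is a product of $k$ distinct primes $p\ge17$ with
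$\bigl(\frac{s^2-M}p\bigr)=1$ for all $s\in A$.

{\rm (b)} $q=1$, and $h$ is a power of a prime $p\ge17$ with $h^2\mid M-s^2$ for
all $s\in A$.

\noindent Put $\kappa=(3/4)^k$ in case {\rm (a)} and $\kappa=h^{-1/2}$ in case
{\rm (b)}. Then for every $u_0\in\Sph$, the proportion of vectors in $S^*(N)$ that
are not good is $\ll\kappa\,\eta^{-7}(\log M)^B$.
\end{lemma}

\begin{proof}
By Lemma \ref{two}(i), it is enough to consider those $\va$ with $\va\LL_2$ equal to
a fixed $J$. Put $R=N_1q$ and $D_s=(M-s^2)/h^2$. For $s\in A$ choose $\sigma_s\in\Z$
with
\[
h\sigma_s\equiv s\pmod{N_1}\qquad\text{and}\qquad\sigma_s^2\equiv-D_s\pmod q.
\]
Then $R\mid\sigma_s^2+D_s$ and $\gcd(\sigma_s,R)\mid d$. Define
\begin{align*}
V&=\{(s,v):\ s\in A,\ v\in\Z^3\text{ odd-primitive},\ |v|^2=D_s,\ s+hv\in J\},\\
W&=\{\ell_R(\sigma_s+v):\ (s,v)\in V\}\subseteq\PP(R).
\end{align*}
As $h$ is odd, each $D_s$ is a sum of three squares by \eqref{loc} and the
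Gauss--Legendre theorem. Since $|A|\ge M^\ve$, Lemmas \ref{class} and \ref{two}(ii)
give
\begin{equation}\label{V}
|V|\gg|A|\,\eta^{3/2}M^{1/2}h^{-1}(\log M)^{-2}.
\end{equation}
Put $X=M/(h^2R)$. From $M^\ve\sqrt M/n\le|A|\le3\sqrt M$ we get $n\ge M^\ve/3$. Thus
\begin{equation}\label{X}
X\ge M^{7\delta}/3\qquad\text{and}\qquad|A|M^{1/2}\ge NM^\ve\ge RM^{9\delta}.
\end{equation}

\medskip
\emph{Step} 1. \emph{Counting coincidences.}
Let $E$ be the number of ordered pairs $(s,v),(s',v')\in V$ that give the same line
in $W$. We claim that
\begin{equation}\label{E}
E\ll|V|\log M+|A|^2X(\log M)^B+|A|M^{1/2+\delta}.
\end{equation}

If $v$ and $v'$ are parallel, then $v'=\pm2^iv$ with $|i|\ll\log M$, and $v'$
determines $s'$ up to sign. These pairs account for the first term.

A prime dividing both $R$ and $D_s$ divides $\sigma_s$, and hence $d$. So by Lemma
\ref{pairs}, the number of remaining pairs is
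\begin{equation}\label{sum}
\ll(\log M)^B\sum_{s,s'\in A}\ \sum_{\substack{f\text{ odd}\\f^2\mid\gcd(D_s,D_{s'})}}
f\sum_b\tau\Bigl(\frac{D_sD_{s'}-b^2}R\Bigr),
\end{equation}
where $b^2<D_sD_{s'}$, $b\equiv-\sigma_s\sigma_{s'}\pmod R$ and $f^2\mid b$. Every
such $b$ has $|b|\le M/h^2$ and $\gcd(b,R)\mid d^2$. If there is one, then
$\gcd(f^2,R)\mid d^2$, so these $b$ lie in at most $d^2$ classes modulo $Rf^2$.

Let $f\le M^\delta$, and write $b=b_0+Rf^2y$ in one of the classes. The argument of
$\tau$ is
\[
\frac{D_sD_{s'}-b_0^2}R-2b_0f^2y-Rf^4y^2 ,
\]
an integral polynomial whose content divides $2d^2f^4$. Its values are at most
$M^2$, and $y$ lies in an interval of length $2X/f^2\ge M^{4\delta}$. By Lemma
\ref{tau} the sum over $b$ is $\ll\tau(f)^4Xf^{-2}(\log M)^B$. Since
$\sum_{f\le M}\tau(f)^4/f\ll(\log M)^{16}$, these $f$ contribute
$\ll|A|^2X(\log M)^B$ to \eqref{sum}.

Let $f>M^\delta$. Now the sum over $b$ is at most $M^{o(1)}(Xf^{-2}+1)$. The terms
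$Xf^{-2}$ contribute at most $|A|^2XM^{-\delta+o(1)}$. The other terms contribute at
most
\[
M^{o(1)}\sum_{s\in A}\ \sum_{\substack{f\text{ odd}\\f^2\mid D_s}}
f\cdot|\{s'\in A:\ s'^2\equiv M\ (\mathrm{mod}\ f^2)\}|.
\]
Here $\gcd(f^2,M)$ divides $\gcd(s^2,M)$, and hence $d^2$. So the congruence has
$O(\tau(f))$ roots, and the last set has $\ll\tau(f)(M^{1/2}f^{-2}+1)$ elements. As
$f\le M^{1/2}$, the total is at most $|A|M^{1/2+o(1)}$. This proves \eqref{E}.

By the Cauchy--Schwarz inequality, $|W|\ge|V|^2/E$. Using \eqref{V} and \eqref{E},
we find that
\[
|W|\gg(\log M)^{-B}\min\bigl\{\eta^{3/2}|A|M^{1/2-\delta},\ \eta^3R,\
\eta^3|A|M^{1/2-3\delta}\bigr\}.
\]
In view of \eqref{X} and $\psi(R)\ll R\log M$, this yields
\begin{equation}\label{W}
|W|\gg\eta^3(\log M)^{-B}\psi(R).
\end{equation}

\medskip
\emph{Step} 2. \emph{Expansion.}
Let $Z\subseteq\PP(N_1)$ be the set of lines that are not of the form
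$\ell_{N_1}(\gamma)$ with $\gamma\in\LL\cap J$ odd-primitive and on target. If
$\va\LL_2=J$ and $\ell_{N_1}(\va)=\ell_{N_1}(\gamma)$ for such a $\gamma$, then
$\bar\vx=\va^{-1}\gamma$ lies in $\LL$ by \eqref{div}, and $\va$ is good. So at most
$24|Z|$ of our vectors are not good. It remains to bound $\zeta=|Z|/\psi(N_1)$, and
we may assume $\zeta>0$.

Let $U$ be the union of the $\LL^\times$-translates of
$U_0=Z\times\{u:|u-u_0|<\eta\}$. Then $\mu(U)\ge\zeta\eta^2/4$. Take $(s,v)\in V$ and
$u\in\Sph$ with $|u-v/|v||<\eta$, and put
\[
\gamma=s+hv,\qquad\omega=(\ell_{N_1}(\gamma),u),\qquad\lambda=\ell_q(\sigma_s+v).
\]
The quaternion $\gamma$ has norm $M$. It is odd-primitive because $v$ is and
$\gcd(h,M)=1$. The lines $\ell_{N_1}(\gamma)$ and $\lambda$ are the two components of
$\ell_R(\sigma_s+v)$.

We claim that if $\rho\in\LL$ has norm dividing $hq$ and
$\rho\gamma\rho^{-1}\in\LL$, then $\rho\omega\notin U$. Suppose not. After
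multiplying $\rho$ on the left by a unit, we may assume $\rho\omega\in U_0$. Then
$\rho\gamma\rho^{-1}$ is on target, and it lies in $J$ by Lemma \ref{two}(i). It is
odd-primitive, because its norm is prime to $hq$ and $\rho\in\LL_p^\times$ for
$p\nmid hq$. Yet its line $\rho\ell_{N_1}(\gamma)$ lies in $Z$, which is a
contradiction.

In case (a), the claim applies to $\rho=\bar\rho_{e,\lambda}$ for every $e\mid q$.
Indeed, for $p\mid e$ the lattice $\rho_{e,\lambda}\Z_p^2$ is the preimage of an
eigenline of $v$ modulo $p$, so $\rho_{e,\lambda}^{-1}v\rho_{e,\lambda}\in\LL_p$; at
all other primes $\rho_{e,\lambda}$ is a unit. In case (b), the claim applies to
every $\rho\in S(h)$, since $\rho\gamma\rho^{-1}=s+\rho v\bar\rho$.

Thus the set estimated in Lemma \ref{hit}, viewed in $\PP(R)\times\Sph$, contains a
cap of radius $\eta$ above each line in $W$. Therefore
\[
\frac{|W|}{\psi(R)}\cdot\frac{\eta^2}4\le\frac{\kappa}{\mu(U)}
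\le\frac{4\kappa}{\zeta\eta^2},
\]
and \eqref{W} gives $\zeta\ll\kappa\,\eta^{-7}(\log M)^B$.
\end{proof}

\begin{lemma}\label{cover}
There is $c=c(\ve)>0$ such that the following holds for large $M$, with
$\eta=\exp(-c\log M/\log\log M)$. For every $(\ve,\eta)$-admissible set $A$ and every
$u_0\in\Sph$, at most $\eta^5|S^*(N)|$ vectors in $S^*(N)$ are not good.
\end{lemma}

\begin{proof}
Put $Y=(\log M)^{8/\ve}$, and let $P\gg Y/\log Y$ be the number of primes in $(Y,2Y]$.
For a character $\chi$ let $\Sigma(\chi)=\sum_{Y<p\le2Y}\chi(p)$. The large sieve
\cite[Theorem 7.13]{IK} gives
\[
\sum_\chi\Bigl|\sum_{i\le H}c_i\chi(i)\Bigr|^2\le(H+16M^2)\sum_{i\le H}|c_i|^2,
\]
where $\chi$ runs over the primitive characters of conductor at most $4M$. Apply this
to $\Sigma(\chi)^j$, where $j$ is the least integer with $(2Y)^j\ge16M^2$. Then
$\sum|c_i|^2\le j!\,P^j$. So the number of $\chi$ with $|\Sigma(\chi)|>P/2$ is at most
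\[
2(8Yj/P)^j\le M^{\ve/4+o(1)},
\]
because $Yj/P\ll\log M$ and $j\le(\ve/4)\log M/\log\log M+O(1)$.

By Lemma \ref{class}(ii), for at least half of the $s\in A$ the character $\chi$ of
$\Q(\sqrt{s^2-M})$ has $|\Sigma(\chi)|\le P/2$. For such $s$, at least
$P/4-O(\log M)$ primes $p\in(Y,2Y]$ satisfy $p\nmid M$ and
$\bigl(\frac{s^2-M}p\bigr)=1$. Choose
\[
k=\Bigl\lfloor\frac{\ve\log M}{20\log2Y}\Bigr\rfloor
\]
of them. Their product $q$ is at most $M^{\ve/20}$. Some value of $q$ is shared by at
least $|A|/(2M^{\ve/20})$ elements, and these form an $(\ve/2,\eta)$-admissible subset
of $A$.

Take $c$ so small that $(3/4)^k\le\eta^{13}$, and apply Lemma \ref{key}(a) to this
subset. The proportion of vectors that are not good is $\ll\eta^6(\log M)^B$, and so
it is at most $\eta^5$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\ve<1$. The set $A$ is $(\ve,\eta)$-admissible, so Lemma \ref{cover}
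applies with any $u_0$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We begin with a reduction, valid over both $\Z$ and $\Z_2$. Write
$L(\vx)=g\,\va\cdot\vx$ with $g\in\Z^+$ and $\va$ primitive. Write $n=4^kn_0$ with
$k\ge0$ minimal subject to $8\nmid n_0$. When a sum of four squares is divisible by
$8$, all four are even, so every $\vx$ of norm $n$ is $2^k\vx_0$ with $\vx_0$ integral.
Let $t_0\in\Z^+$ be least with $2^kg\mid dt_0^m$. Then \eqref{sys} forces $t_0\mid t$,
and is equivalent to
\begin{equation}\label{red}
\vx_0\cdot\vx_0=n_0,\qquad\va\cdot\vx_0=d_0(t/t_0)^m,\qquad
\text{where }d_0=dt_0^m/(2^kg).
\end{equation}
If $g=1$ then $d_0\le2^md$. Hence in Theorem \ref{T2} we may assume that $8\nmid n$.

For $8\nmid n$ and $8\nmid N$, the number $M=Nn$ has $\ord_2M\le4$. Condition
\eqref{loc} then takes the following shape.

\emph{Case} 1. $4\mid N$ and $n$ is odd. Here \eqref{loc} holds exactly for odd $s$,
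and then $M-s^2\equiv3\pmod8$.

\emph{Case} 2. We are not in Case 1, and $M$ is not of the form $4^i(8l+7)$. Here
\eqref{loc} holds whenever $16\mid s$, because $(M-s^2)/M$ is then the square of a
$2$-adic unit.

\emph{Case} 3. We are not in Case 1, and $M=4^i(8l+7)$. For any $M$ of this form and
any $s\in\Z_2$, there is $l'\in\Z_2$ with
\begin{equation}\label{val}
M-s^2=\begin{cases}4^{i-1}(8l'+3)&\text{if }\ord_2s=i-1,\\
4^i(8l'+6)&\text{if }\ord_2s=i,\\
4^i(8l'+3)&\text{if }\ord_2s=i+1,\\
4^{\min\{i,\,\ord_2s\}}(8l'+7)&\text{otherwise.}\end{cases}
\end{equation}
If $4\mid N$, then $n$ is even and $i=2$, so the parity condition holds in the first
three lines. Hence \eqref{loc} holds exactly when $|\ord_2s-i|\le1$.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Assume $8\nmid n$. As \eqref{sys} is solvable in $\Z_2$, the three cases show that
after replacing $d$ by $2^{jm}d$ for some $j\in\{0,1,2\}$, every $s=dt^m$ with $t$ odd
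satisfies \eqref{loc} and $\ord_2(M-s^2)\le5$.

If $N=n^\alpha$, then $\sqrt{N/n}=M^{(\alpha-1)/(2\alpha+2)}$. This exponent increases
with $\alpha$ and equals $1/(2m)$ at $\alpha=\theta$. So there is
$\ve'=\ve'(m,\ve)>0$ with
\begin{equation}\label{room}
M^{1/(2m)}\ge M^{2\ve'}\max\{1,\sqrt{N/n}\}.
\end{equation}
For the moment, let $\eta$ be the number that Lemma \ref{cover} attaches to $\ve'$.
For each integral multiple $\phi$ of $\eta$ in $[\eta,\pi/2-\eta]$, put
\[
A_\phi=\{dt^m:\ t\in\Z^+,\ \gcd(t,2M)=1,\
\cos(\phi+\eta)\le dt^m/\sqrt M\le\cos\phi\}.
\]
The variable $t$ ranges over an interval of length $\gg\eta^2M^{1/(2m)}$. Since
$\tau(2M)=M^{o(1)}$, inclusion--exclusion gives $|A_\phi|\gg\eta^2M^{1/(2m)}/\log M$.
For $s\in A_\phi$ we have $\gcd(s,M)\mid d$, and the odd part of $M-s^2$ is at least
$2^{-5}M\sin^2\eta\ge\eta^3M$. By \eqref{room}, $A_\phi$ is $(\ve',\eta)$-admissible.

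Let $u_0$ run over an $\eta$-net of $\Sph$ with $O(\eta^{-2})$ points. By Lemma
\ref{cover}, all but $O(\eta^2|S^*(N)|)$ vectors $\va$ are good for each of the
$O(\eta^{-3})$ pairs $(A_\phi,u_0)$. Take such an $\va$, and a unit vector $\xi$ with
$\va\cdot\xi\ge0$. Write
\[
\va\bar\xi/\sqrt N=\cos\phi'+u'\sin\phi'\qquad(0\le\phi'\le\pi/2,\ u'\in\Sph),
\]
and choose $\phi$ within $2\eta$ of $\phi'$ and $u_0$ within $\eta$ of $u'$. We obtain
$\vx\in S(n)$ with $\va\cdot\vx\in A_\phi$ and
\[
|\vx/\sqrt n-\xi|=|\va\bar\vx/\sqrt M-\va\bar\xi/\sqrt N|<6\eta.
\]
Since $M\ge n_1$, the first assertion follows after decreasing $c$.

Now let $\eta$ be as in the theorem; we may assume $\eta\le1/4$. If, say, the first
coordinate of $\va$ is at least $2\eta\sqrt N$, then
$\xi=(\sqrt{1-3\eta^2},\eta,\eta,\eta)$ has $\va\cdot\xi\ge0$, and the corresponding
$\vx$ has positive coordinates.

\medskip
(ii) Fix $s\in\Z$. We first show that
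\begin{equation}\label{upper}
|\{\va\in S^*(N):\ \va\cdot\vx=s\text{ for some }\vx\in S(n)\}|\le M^{1/2+o(1)}.
\end{equation}
Each such $\va$ gives $\gamma=\va\bar\vx$, of norm $M$ and real part $s$. Let $g$ be the
largest odd integer dividing $\gamma$, so that $g^2\mid M$. An integer $D\ge0$ has
$\ll(D+1)^{1/2+o(1)}$ representations by three squares. So for given $g$ there are at
most $M^{1/2+o(1)}/g$ choices of $\gamma$. The image of $\gamma$ modulo $N_1$ contains
$g$ times a unimodular vector. By \eqref{div}, $\gamma$ therefore determines
$\ell_{N_1}(\va)$ modulo $N_1/\gcd(N_1,g)$. This leaves at most
$24\psi(g)\le gM^{o(1)}$ vectors $\va$. Summing over $g$ gives \eqref{upper}.

There are $O(M^{1/(2m)})$ values $s=dt^m$ with $|s|\le\sqrt M$. So \eqref{sys} is
solvable for at most $M^{(m+1)/(2m)+o(1)}$ vectors. As $8\nmid n$, we have
$M\le4N^{1+1/(\theta+\ve)}$. Since $(1+1/\theta)(m+1)/(2m)=1$ and $|S^*(N)|\ge N$,
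part (ii) follows.

\medskip
(iii) Keep $d$ and $\ve'$ from (i), and put $\delta=\ve'/10$ and $Y=M^\delta$. By the
explicit formula (cf.\ \cite[Chapter 12]{MV}), the zero-free half-plane gives
\[
\sum_{k\le Y}\Lambda(k)\chi(k)=1_{\chi\text{ principal}}\,Y+O(Y^{7/8}\log^2M)
\]
for every character $\chi$ of modulus dividing $4mM$. Let
$\chi_M=\bigl(\frac{4M}\cdot\bigr)$, which is an even character. If $\chi$ is a
character modulo $4m$ and $\chi\chi_M$ is principal, then $\chi(-1)=1$. Orthogonality
of characters therefore gives
\[
\sum_{\substack{k\le Y\\k\equiv-1\ (\mathrm{mod}\ 4m)}}\Lambda(k)(1+\chi_M(k))
\ge\frac Y{\varphi(4m)}-O(Y^{7/8}\log^2M).
\]
So there is a prime $p\equiv-1\pmod{4m}$ with $17\le p\le Y$, $p\nmid dM$ and
$\bigl(\frac Mp\bigr)=1$. Let $h$ be the largest power of $p$ not exceeding $Y$; then
$h>M^{\delta/2}$. Since $\gcd(2m,p-1)=2$, every square modulo $p$ is a $2m$-th power.
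By Hensel's lemma there is $t_*$ with $d^2t_*^{2m}\equiv M\pmod{h^2}$.

Take $\eta=M^{-\delta/52}$, so that $h^{-1/2}\le\eta^{13}$, and add the condition
$t\equiv t_*\pmod{h^2}$ to the definition of $A_\phi$. Now
$|A_\phi|\gg\eta^2h^{-2}M^{1/(2m)}/\log M$, so $A_\phi$ is still
$(\ve',\eta)$-admissible by \eqref{room}. By Lemma \ref{key}(b), for each pair
$(A_\phi,u_0)$ at most $\eta^5|S^*(N)|$ vectors are not good. The rest of the proof of
(i) applies unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Apply Theorem \ref{T2}(i), or (iii), with $\ve=\theta-1$. If $K$ is large enough, then
$n_1>C$ implies $N\le n_1$ and $\eta<1/(24N^2)$. As $|S^*(N)|\le24N^2$, there is no
exceptional vector. Moreover $2\eta\sqrt N<1$, while $L$ has a coefficient at least
$1$. So \eqref{sys} is solvable in $\Z^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) In \eqref{red} the form is primitive, $n_0$ has odd part $n_1$, and $d_0$ is bounded
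in terms of $g,d,m$. So Corollary \ref{C1} applies.

(ii) Let $d=1$ and pass to \eqref{red}. The possible $2$-adic orders of a nonzero
$s=d_0(t/t_0)^m$ are all the nonnegative integers congruent to $-k-\ord_2g$ modulo $m$.
Note that $k=0$ if $n_0$ is odd.

Let $m\le3$. Case 2 presents no obstruction. Nor does Case 3 with $i\ge1$, since
$i-1,i,i+1$ cover all classes modulo $m$. In Case 1, and in Case 3 with $i=0$, the
number $n_0$ is odd and any odd $s$ satisfies \eqref{loc}. Such an $s$ is available
when $m\mid\ord_2g$. This proves the assertion for $m=3$. For $m=2$, Case 3 with $i=0$
allows both $\ord_2s=0$ and $\ord_2s=1$. So the only obstruction is Case 1 with
$\ord_2g$ odd, and then all four coefficients of $L$ have the odd order $\ord_2g$.

Finally let $m\ge4$, and return to the unreduced system. Choose $i\ge1$ with
$i\equiv2-\ord_2g\pmod m$. The $n$ for which $Nn$ has the form $4^i(8l+7)$ make up an
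arithmetic progression. If $gs=t^m$, then $s=0$ or $\ord_2s\equiv i-2\pmod m$. In either
case the last line of \eqref{val} applies, so \eqref{loc} fails.
\end{proof}

\section{Some open problems}

We have not computed the constant in Theorem \ref{T1}, and we expect the value given by
our proof to be far beyond the reach of a computer search. In particular, we do not
claim that any further form on Sun's lists is suitable.

\begin{problem}
Find bounds small enough to decide whether $x+24y$ and $2x-y$ are suitable.
\end{problem}

\begin{problem}
For $d=1$ and $m=2$, determine the infimum of the exponents $K$ for which Theorem
\ref{T1}{\rm (i)} holds with $C=O(N^K)$ for all primitive forms.
\end{problem}

\begin{remark}
This infimum is at least $2$ by Remark \ref{ex}, and it is finite by Corollary \ref{C1}
and \cite{O}. For integral solutions and almost all forms, Theorem \ref{T2} shows that
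the corresponding exponent is exactly $1/3$. We do not know whether $1/3$ is also the
exponent for integral solutions and all primitive forms.
\end{remark}

\end{document}
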